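# A short proof of the Gallardo-Gutiérrez–Gorkin–Suárez theorem on orbits of thin Blaschke products

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limit points of the orbit of a thin Blaschke product under a non-elliptic disc automorphism span either $H^2$ or a model space of a specific form, and all these spaces occur. We give a short proof that uses no results on interpolating or thin sequences. One residue computation shows that the orbit is asymptotic, in norm, to a sequence of single Blaschke factors.

## 1. The theorem and its background

Let $\mathbb D$ be the unit disc and $\mathbb T$ its boundary. For $z,w\in\mathbb D$ put
$$
m_w(z)=\frac{w-z}{1-\bar wz},\qquad \rho(z,w)=|m_w(z)|.
$$
For $w\in\mathbb T$ the same formula gives the constant function $m_w\equiv w$. A Blaschke product $B$ with zeros $(z_k)_{k\ge1}$ is *thin* if $\prod_{j\ne k}\rho(z_j,z_k)\to1$ as $k\to\infty$.

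Fix a non-elliptic automorphism $\varphi$ of $\mathbb D$, with iterates $\varphi^n$, $n\in\mathbb Z$. There is a point $\tau\in\mathbb T$ such that, for every $z\in\mathbb D$, we have $\varphi^n(z)\to\tau$ and $|\varphi^{-n}(z)|\to1$ as $n\to+\infty$. Write $B_n=B\circ\varphi^n$, and let $L=L_\varphi(B)$ be the set of $H^2$-limits of subsequences of $(B_n)_{n\geq 0}$.

**Theorem** (Gallardo-Gutiérrez, Gorkin and Suárez [3, Theorem 2.4 and §2.1]).

**(a)** *As $B$ ranges over the thin Blaschke products, the closed linear spans of $L_\varphi(B)$ in $H^2$ are exactly the spaces*
$$
H^2\qquad\text{and}\qquad (zbH^2)^\perp,
$$
*where $b$ is a Blaschke product with simple (or no) zeros such that $b\circ\varphi=\gamma b$ for some $\gamma\in\mathbb T$.*

**(b)** *Let $1\le p<\infty$. The set $L$ is unchanged if limits are taken in $H^p$ or locally uniformly. In the two cases of* (a), *its closed span in $H^p$ is $H^p$ and $H^p\cap b\overline{H^p}$, respectively. The bar denotes complex conjugation on $\mathbb T$.*

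**The known proof.** Blaschke products whose limit points span $H^2$ were constructed in [2]. The only proof of the full theorem that I know is the original one in [3]. It has three main stages before the span is computed.

1. Locally uniform limits of $(B_n)$ are classified in three cases. This uses a result of Hedenmalm [6, Proposition 2.3] and the fact that every Frostman shift $m_\xi\circ B$ of a thin product is thin. The latter can be deduced from Tolokonnikov's characterization of thinness; see [5, Theorem 2.9 and Proposition 2.10].
2. A constant is found in $L$ by a counting argument with hyperbolic discs. This uses Hoffman's lemma [4, Ch. X, Lemma 1.4] and the fact that orbits of $\varphi$ are interpolating.
3. Locally uniform convergence is upgraded to norm convergence through weak convergence.

**What is new.** The contribution is the proof. The elementary inequality of Lemma 1 replaces all the results on thin and interpolating sequences just listed. It gives stages 1 and 3 at once, with no cases. Stage 2 reduces to the observation that $L$ is closed and invariant. The use of reproducing kernels and the placement of zeros along orbits follow [3], in shortened form.

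Part (a) uses only the residue theorem and the basic facts about $H^2$: Blaschke products and factorization, reproducing kernels, and continuity of composition with an automorphism.

## 2. The orbit is asymptotically a single Blaschke factor

The first lemma says that in a well separated sequence, only the point nearest the origin contributes appreciably to the product of the moduli.

**Lemma 1.** *Let $a_1,a_2,\dots$ be a finite or infinite Blaschke sequence such that, for all $k$,*
$$
|a_1|\le|a_k|\qquad\text{and}\qquad\prod_{j\ne k}\rho(a_j,a_k)\ge\delta>0 .
$$
*Put $s=\sum_{k\ge2}\log(1/|a_k|)$. Then $\delta\sinh s\le s$. In particular, $s\le\sqrt{6(\delta^{-1}-1)}$.*

*Proof.* Deleting points preserves the separation hypothesis, so it suffices to treat finite sequences. We may assume that $s>0$ and, by continuity, that $a_1\ne0$. Let $P=\prod_k m_{a_k}$. Since $1/P=\overline P$ on $\mathbb T$, the residue theorem gives
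$$
\overline{P(0)}=\frac1{2\pi i}\int_{\mathbb T}\frac{dz}{zP(z)}
=\frac1{P(0)}+\sum_k\frac1{a_kP'(a_k)} .
$$
Write $|a_k|=e^{-t_k}$ and $t=t_1=\max_k t_k$. Then
$$
\Bigl|\frac1{P(0)}-\overline{P(0)}\Bigr|=2\sinh(t+s),
\qquad
\frac1{|a_kP'(a_k)|}\le\frac{1-|a_k|^2}{\delta|a_k|}=\frac{2\sinh t_k}{\delta}.
$$
Using $\sinh x\le x\cosh x$ for $x\geq0$, we obtain
$$
\delta\sinh(t+s)\le\sum_k\sinh t_k\le\sinh t+s\cosh t .
$$
The same elementary inequality gives
$$
\sinh(t+s)=\sinh t\cosh s+\cosh t\sinh s\ge\frac{\sinh s}{s}\,(\sinh t+s\cosh t).
$$
Hence $\delta\sinh s\le s$. The last assertion follows from $\sinh s\ge s+s^3/6$. ∎

**Lemma 2.** *Let $B$ be thin, and let $w_n$ be a zero of $B_n$ of least modulus. There are $\lambda_n\in\mathbb T$ such that*
$$
\|B_n-\lambda_nm_{w_n}\|_2\to0 .
$$

*Proof.* The Blaschke product $B_n$ has zeros $a_{n,k}=\varphi^{-n}(z_k)$. Write $B_n=m_{w_n}R_n$. Then $-\log|R_n(0)|$ is the sum $\sum_k\log(1/|a_{n,k}|)$ with one largest term omitted.

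Given $0<\delta<1$, choose $N$ such that $\prod_{j\ne k}\rho(z_j,z_k)\ge\delta$ for all $k>N$. Omitting instead a largest term among those with $k>N$ cannot decrease the sum. Since automorphisms preserve $\rho$, Lemma 1 applies to $(a_{n,k})_{k>N}$ after reordering. Therefore
$$
-\log|R_n(0)|\le\sum_{k\le N}\log\frac1{|\varphi^{-n}(z_k)|}+\sqrt{6(\delta^{-1}-1)} .
$$
The finite sum tends to $0$ as $n\to\infty$, and $\delta<1$ is arbitrary. Thus $|R_n(0)|\to1$. Choose $\lambda_n\in\mathbb T$ with $R_n(0)=\lambda_n|R_n(0)|$. Since $m_{w_n}$ and $R_n$ are inner,
$$
\|B_n-\lambda_nm_{w_n}\|_2^2=\|R_n-\lambda_n\|_2^2=2-2|R_n(0)|\to0 .\qquad ∎
$$

## 3. Proof of part (a)

**Step 1: the limit set.** The map $(\lambda,w)\mapsto\lambda m_w$ from the compact set $\mathbb T\times\{|w|\le1\}$ to $H^2$ is continuous, by dominated convergence on $\mathbb T$. So Lemma 2 gives:

> $(*)$ Every subsequence of $(B_n)$ has a further subsequence along which $w_n\to w$ and $B_n\to\lambda m_w$ in $H^2$, for some $|w|\le1$ and $\lambda\in\mathbb T$.

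In particular, $L$ is nonempty and consists of functions of this form. Let $E$ be the set of points of $\mathbb D$ at which some member of $L$ vanishes. Up to unimodular factors, the nonconstant members of $L$ are exactly the $m_w$ with $w\in E$.

Being a set of subsequential limits, $L$ is closed. Since $B_n\circ\varphi^{\pm1}=B_{n\pm1}$, it is invariant under composition with $\varphi^{\pm1}$. Hence $\varphi(E)=E$.

Take any $g\in L$. It is inner and continuous on the closed disc, so
$$
\|g\circ\varphi^n-g(\tau)\|_2^2=2-2\operatorname{Re}\bigl(\overline{g(\tau)}\,g(\varphi^n(0))\bigr)\to0 .
$$
Thus $L$ contains the unimodular constant $g(\tau)$.

**Step 2: the span.** Let $K_w(z)=(1-\bar wz)^{-1}$ be the reproducing kernel of $H^2$. Since $m_w=w-(1-|w|^2)zK_w$, Step 1 gives
$$
\operatorname{span}L=\operatorname{span}\bigl(\{1\}\cup\{zK_w:w\in E\}\bigr).\tag{1}
$$
Therefore
$$
L^\perp=\{zf: f\in H^2,\ f|_E=0\}.
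$$
If $E$ is not a Blaschke sequence, then $L^\perp=\{0\}$. Otherwise $L^\perp=zbH^2$, where $b$ is the Blaschke product with a simple zero at each point of $E$ (and $b=1$ if $E=\emptyset$). Because $\varphi(E)=E$, the Blaschke products $b\circ\varphi$ and $b$ have the same zeros. Hence $b\circ\varphi=\gamma b$ for some $\gamma\in\mathbb T$.

**Step 3: every listed space occurs.** To obtain $H^2$, let $F=\mathbb D$. To obtain $(zbH^2)^\perp$, let $F$ be the zero set of $b$. In both cases $F$ is closed in $\mathbb D$ and $\varphi(F)=F$. By Step 2, it suffices to find a thin $B$ with $E=F$.

Put $z_0=0$. We choose $z_1,z_2,\dots$ successively so that
$$
\rho(z_j,z_k)\ge\exp(-2^{-k})\qquad(0\le j<k).\tag{2}
$$
At each stage, this holds as soon as $|z_k|$ is close enough to $1$. The case $j=0$ shows that $(z_k)_{k\ge1}$ is a Blaschke sequence. Its Blaschke product $B$ is thin, because
$$
\prod_{j\ge1,\ j\ne k}\rho(z_j,z_k)\ge\exp\Bigl(-(k-1)2^{-k}-\sum_{j>k}2^{-j}\Bigr)=\exp(-k2^{-k})\to1 .
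$$

If $F=\emptyset$, choose the $z_k$ on the radius ending at $-\tau$. Then $B$ is continuous and unimodular at $\tau$. So $B_n\to B(\tau)$ pointwise, and $E=\emptyset$.

If $F\ne\emptyset$, take a sequence $(u_k)$ in $F$ that has every point of $F$ as a subsequential limit. Put $z_k=\varphi^{n_k}(u_k)$, with $n_k$ increasing fast enough for (2). All zeros of every $B_n$ lie in $F$, so $E\subset F$ by $(*)$. Given $u\in F$, use $(*)$ to pass to a subsequence along which $u_k\to u$ and $B_{n_k}\to g\in L$. Since $B_{n_k}(u_k)=0$ and the convergence is locally uniform, $g(u)=0$. Hence $E=F$. ∎

## 4. Proof of part (b)

Since $|B_n|\le1$, a subsequence that converges in $H^2$ also converges in $H^p$. Convergence in $H^p$ implies locally uniform convergence. By $(*)$, every locally uniform subsequential limit belongs to $L$. So the three limit sets coincide.

The span is identified as in [3, §2.1]. For $1<p<\infty$, the dual of $H^p$ is $H^q$, where $1/p+1/q=1$, under the pairing $\int_{\mathbb T}f\bar h\,|dz|/2\pi$. By (1), the annihilator of $L$ is $\{zh:h\in H^q,\ h|_E=0\}$. This equals $\{0\}$ or $zbH^q$, in the same two cases as before. A function $f\in H^p$ is annihilated by $zbH^q$ exactly when all Fourier coefficients of $\bar bf$ of positive index vanish, that is, when $f\in b\overline{H^p}$. The Hahn–Banach theorem gives the claim.

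For $p=1$, the closed span of $L$ is the $H^1$-closure of the space found in (a). Now $H^2$ is dense in $H^1$. Also, for any Blaschke product $b$, the $H^1$-closure of $H^2\cap b\overline{H^2}$ is $H^1\cap b\overline{H^1}$. This is a general fact about model spaces [1, Lemma 5.8.14], used at the same point in [3]. ∎

## 5. Remarks on Lemma 1

Lower bounds for an interpolating Blaschke product in terms of the distance to its zeros are classical, and are associated with Hoffman, Kerr-Lawson and Vasyunin. Taking residues against $1/P$ is familiar from the duality approach to interpolation of Shapiro and Shields [7]. I have not found the inequality $\delta\sinh s\le s$ in the literature.

The inequality is best possible for every $s>0$. Take $N\ge2$ equally spaced points on the circle of radius $r=e^{-t}$, where $t=s/(N-1)$. Their Blaschke product is $(z^N-r^N)/(1-r^Nz^N)$, so their separation constant is
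$$
\delta=\frac{Nr^{N-1}(1-r^2)}{1-r^{2N}}=\frac{N\sinh t}{\sinh Nt}\longrightarrow\frac{s}{\sinh s}\qquad(N\to\infty).
$$
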